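\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Cclass}{\mathcal{C}_{\epsilon,d}}
\newcommand{\mgam}{m_{\gamma}}
\DeclareMathOperator{\osc}{osc}

\title{Learning Finite-Memory Binary Sources of Any Bias:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long must one watch a binary source of order $d$ and bias at most $\epsilon$
to learn every transition probability to relative accuracy $\gamma$, with
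confidence $1-\delta$? Sk\'orski (2026) showed that the answer has order
$\gamma^{-2}(\frac12-\epsilon)^{-d}\log\frac{d+1}{\delta}$ when
$0<\epsilon<\frac3{10}$, and left larger biases open. We give a short,
self-contained proof that works for \emph{every} $0<\epsilon<\frac12$, with the
same estimator and with explicit constants that are no worse. The proof compares
the visits to a context with the running sum of its $d$-step forecasts. It needs
neither the stationary law nor any estimate of how fast two starts merge.
\end{abstract}

\section{Introduction}

Fitting a Markov model to a stream of bits is a basic step in compression,
prediction and the testing of random number generators. A model of order $d$
has $2^d$ contexts, and a context teaches us something only when the stream
passes through it. If each bit has conditional probability at least
$b=\frac12-\epsilon$, some contexts may appear only once in $b^{-d}$ steps.
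What does it cost to learn them all?

\citet{skorski2026} found the minimax answer,
\[
  n^\star\;\asymp_\epsilon\;
  \underbrace{b^{-d}}_{\text{steps per rare visit}}\cdot
  \underbrace{\gamma^{-2}\,\bigl(\log(d+1)+\log\tfrac1\delta\bigr)}_{\text{rare visits required}},
\]
for $0<\epsilon<\frac3{10}$. The notable term is $\log(d+1)$, where a plain
union bound gives $d$. His proof bounds the hitting time of each context $w$ by
a constant times $1/\pi(w)$, with $\pi$ the stationary law. He also shows that
such a bound fails from $\epsilon=\frac3{10}$ on, and asks whether the learning
rate survives.

It does survive, and the proof becomes shorter once $\pi$ is removed from it.

\subsection{Contributions}

Let $W_t$ be the window of the last $d$ bits and $P$ its transition matrix. At
time $t$, the \emph{forecast} that the next $d$ bits will spell $w$ is
$P^d(W_t,w)$. We measure the visit count $N_w(L)$ over $L$ steps against the
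random total
\[
  \Lambda_w(L)=\sum_{t<L}P^d(W_t,w),
\]
which takes the place of $L\pi(w)$.

\begin{enumerate}
\item \textbf{Visits keep up with forecasts} (Lemma~\ref{lem:drift}).
  A telescoping sum of $d$ terms gives, for every bias and every $\kappa>0$,
  \[
    \boxed{\;\Exp\,e^{\theta\Lambda_w(L)-\kappa N_w(L)}\leqslant 1+\kappa/b,
    \qquad 1/\theta=1/\kappa+1/b.\;}
  \]
  This replaces the chain of results on overlap, contraction, occupancy,
  hitting times and repeated visits in the original proof.

\item \textbf{The upper bound for every bias} (Theorem~\ref{thm:upper}).
  On each trajectory, few windows have a small total forecast
  (Lemma~\ref{lem:sum}). H\"older's inequality and two returns to the initial
  window turn this into a guarantee for the empirical frequencies, as soon as
  \[
    \boxed{\;n\geqslant\frac{8(\mgam+1/b)}{b^d}
    \max\Bigl\{\ln\frac6\delta,\ \frac b{2\epsilon}(1+\ln d)\Bigr\},
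    \qquad \mgam=\frac{1-b}{b\gamma^2}.\;}
  \]
  The original bound has, in place of $1/b$, a constant
  $C(\epsilon)\geqslant1/b$ that is infinite for $\epsilon\geqslant\frac3{10}$.

\item \textbf{The lower bound in one comparison} (Theorem~\ref{thm:lower}).
  A pigeonhole step produces $\log(d+1)$ and $\log\frac1\delta$ together, with
  the original constant $\frac1{20}$. Fano's inequality, the separate
  confidence argument and the separate treatment of small $d$ drop out.
\end{enumerate}

The original upper-bound theorem also contains an estimate for a single window
in terms of $\pi(w)$. We do not need it for the rate, but
Appendix~\ref{app:extra} derives it from the same lemmas, so that the whole
statement is recovered.

\section{Related work}

\paragraph{Kernel estimation.}
The closest work is \citet[Section~4.5]{skorski2026}. The problem, the rate and
the hard instances for the lower bound are his. So is the insight that light
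windows are scarce: Lemma~\ref{lem:sum} is the exponential-sum consequence of
his majorization theorem, which we prove directly and for the rows of $P^d$.
For general chains, \citet{wolfer2021} bound the sample size through spectral
and stationary quantities, and \citet{chan2021} through the $k$-cover time.
\citet{bensimon2026} avoid mixing and hitting parameters altogether for a
different loss, the R\'enyi divergence rate, which does not require relative
accuracy in every row.

\paragraph{Standard tools.}
Looking $d$ steps ahead for a pattern is the idea behind the gambling teams of
\citet{li1980}, extended to Markov sources by \citet{glaz2006}.
Lemma~\ref{lem:drift} combines it with two classical devices: the exponential
martingale built from $f/Pf$ \citep{donsker1975}, and concentration through a
bounded solution of Poisson's equation \citep{glynn2002}.
Lemma~\ref{lem:witness} is Bernstein's bound in martingale form; such
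martingales are standard in context-tree estimation \citep{garivier2011}.
Cutting a path at returns to a state is the usual regeneration argument. The
pigeonhole step is common in multiple testing, and is close to the inequality
of \citet{birge2005}. The simulation in Appendix~\ref{app:extra} is the
reduction to randomized response from differential privacy \citep{kairouz2015}.

\emph{The route taken here.}
What we add is the use of a random forecast total in place of the stationary
mass, and the restart argument that allows the sum over windows to be taken
inside an expectation.

\section{Preliminaries}

\subsection{Notation}

Logarithms are natural, and $\asymp_\epsilon$ hides positive factors that depend
only on $\epsilon$. We write $\Exp[Z;G]=\Exp[Z\one_G]$, and $\kl(p,q)$ for the
Kullback--Leibler divergence $\KL(\Bern(p)\|\Bern(q))$. Sums over $t<L$ start at
$t=0$. Apart from elementary inequalities, we use only the strong Markov
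property, optional stopping for nonnegative supermartingales, the chain rule
for $\KL$, and data processing.

\subsection{The learning problem}

Fix $d\geqslant1$ and $0\leqslant\epsilon<\frac12$, and set $a=\frac12+\epsilon$,
$b=\frac12-\epsilon$. A source in $\Cclass$ is given by numbers
$p(v\mid w)\in[b,a]$, the probability that bit $v$ follows the window
$w\in\bits^d$. We see an arbitrary fixed initial window and then $n$ bits
$X_1,\dots,X_n$. An estimate $\hat p$ is \emph{accurate at $w$} if
\[
  |\hat p(v\mid w)-p(v\mid w)|\leqslant\gamma\,p(v\mid w)\qquad(v=0,1),
\]
and \emph{accurate} if this holds at every $w$. Let $n^\star(\gamma,\delta)$ be
the smallest $n$ at which some estimator is accurate with probability at least
$1-\delta$, whatever the source in $\Cclass$ and the initial window. Throughout,
$0<\gamma\leqslant1$, $0<\delta<1$ and $\mgam=a/(b\gamma^2)$.

\subsection{The sliding-window chain}

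The windows $W_0,W_1,\dots$ form a Markov chain with matrix $P$, which acts on
functions by $Pf(x)=\sum_yP(x,y)f(y)$. Write $\one_w$ for the indicator function
of the state $w$, and put
\[
  N_w(L)=\sum_{t<L}\one_w(W_t),\qquad
  \Lambda_w(L)=\sum_{t<L}P^d(W_t,w),\qquad
  \tau_w=\min\{t\geqslant0:W_t=w\}.
\]
The \emph{empirical estimator} sets $\hat p(v\mid w)$ to the fraction of the
$N_w(n)$ visits to $w$ that are followed by $v$, and to $\frac12$ if there are
no visits.

To be at $w$ after $t\leqslant d$ steps, the source must emit the last $t$ bits
of $w$. Hence
\begin{equation}\label{eq:path}
  P^t(x,w)\leqslant a^t\quad(0\leqslant t\leqslant d),\qquad
  P^d(x,w)=\prod_{i=1}^d p(w_i\mid x_i\cdots x_d\,w_1\cdots w_{i-1})\geqslant b^d.
\end{equation}

\section{Results}

All proofs for this section are in Appendix~\ref{app:proofs}.

\subsection{Visits to one window}

\begin{lemma}[Visits and forecasts]\label{lem:drift}
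Let $g\geqslant0$ and $0\leqslant h\leqslant B$ be functions with
$Ph-h=g-\one_w$. Let $\kappa>0$ and $1/\theta=1/\kappa+B$. For every start and
every bounded stopping time $\tau$,
\begin{equation}\label{eq:drift}
  \Exp\exp\Bigl(\theta\sum_{t<\tau}g(W_t)-\kappa N_w(\tau)\Bigr)\leqslant1+\kappa B.
\end{equation}
For every source in $\Cclass$ this applies with $g=P^d(\cdot,w)$ and $B=1/b$.
Moreover, from every start,
\begin{equation}\label{eq:wait}
  \Exp\exp\bigl(\tfrac12b^{d+1}\tau_w\bigr)\leqslant2.
\end{equation}
\end{lemma}

\emph{Intuition.} Each forecast concerns a visit $d$ steps later. The forecasts
still pending at any moment are worth at most $1+a+a^2+\dots=1/b$ visits,
however slowly the chain mixes.

\subsection{Summing over all windows}

\begin{lemma}[Few windows have small forecasts]\label{lem:sum}
Let $\epsilon>0$, $s\geqslant\frac b{2\epsilon}(1+\ln d)$ and
$\theta L\geqslant sb^{-d}$, where $L\geqslant1$ is an integer. Then on every
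trajectory
\[
  \sum_we^{-\theta\Lambda_w(L)}\leqslant\tfrac32\,e^{-s}.
\]
\end{lemma}

\emph{Intuition.} A forecast is close to $b^d$ only if nearly all of its $d$
factors are close to $b$, and of two sibling factors at most one can be. Which
windows are light may depend on the trajectory, but the bound does not.

\subsection{Learning bounds}

Call $Y$ a \emph{step product} if $Y(t)=\prod_{j<t}y(W_j,W_{j+1})$ for a fixed
positive function $y$; in particular $Y(0)=1$.

\begin{lemma}[Witnesses of an error]\label{lem:witness}
Let $\kappa=3/(8\mgam)$. For each window $w$ there are step products $Y_w^+$ and
$Y_w^-$ such that
\begin{enumerate}
\item[(i)] $Y_w^\pm(t)\,e^{\kappa N_w(t)}$ is a supermartingale;
\item[(ii)] if the empirical estimator is not accurate at $w$, then
  $Y_w^+(n)\geqslant1$ or $Y_w^-(n)\geqslant1$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Upper bound]\label{thm:upper}
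Let $0<\epsilon<\frac12$. For every source in $\Cclass$ and every initial window,
the empirical estimator is accurate with probability at least $1-\delta$ if
\[
  n\geqslant\frac{8(\mgam+1/b)}{b^d}\,s,\qquad
  s=\max\Bigl\{\ln\frac6\delta,\ \frac b{2\epsilon}(1+\ln d)\Bigr\}.
\]
\end{theorem}

\emph{Intuition.} H\"older's inequality combines Lemmas~\ref{lem:drift}
and~\ref{lem:witness} into a bound of order
$(\Exp e^{-\theta\Lambda_w(L)})^{1/3}$ for one stretch of length $L$. The cube
root stops us from summing over $w$ inside the expectation. Three stretches
that start from the same window multiply their bounds, and the root disappears.
We wait for only one window, so the waiting needs no union bound.

\begin{theorem}[Lower bound and minimax rate]\label{thm:lower}
Let $0<\epsilon<\frac12$, $\gamma\leqslant\min\{\frac\epsilon4,\frac1{12}\}$ and
$\delta\leqslant\frac14$. If an estimator is accurate with probability at least
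$1-\delta$ for every source in $\Cclass$ started at $1^d$, then
\[
  n\geqslant\frac1{20\,\gamma^2b^d}\,\ln\frac{d+1}\delta .
\]
Consequently, for all $d\geqslant1$ and all such $\epsilon,\gamma,\delta$,
\[
  n^\star(\gamma,\delta)\asymp_\epsilon\frac{\log(d+1)+\log\frac1\delta}{\gamma^2b^d}.
\]
\end{theorem}

\emph{Intuition.} A memoryless source has $d$ neighbours, each changed at one
rare window. On the memoryless source the estimator names some neighbour with
probability at most $\delta$, so it names a particular one with probability at
most $\delta/d$. Separating these two sources costs divergence of order
$\ln(d/\delta)$.

\section*{Conclusions}

The rate found by \citet{skorski2026} holds for every bias $0<\epsilon<\frac12$.
His transition at $\frac3{10}$ concerns hitting times on the scale $1/\pi(w)$.
Learning all transitions in the worst case takes place on the scale $b^{-d}$,
where no transition occurs. The two bounds above still differ by a factor
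depending on $\epsilon$, which we have not tried to optimize.

\section*{AI Disclosure}

This paper, including its proofs, was written by an AI assistant (Claude,
Anthropic). No step relies on a computer calculation.

\begin{thebibliography}{99}

\bibitem[Bensimon et~al.(2026)]{bensimon2026}
E.~Bensimon, A.~Kontorovich and G.~Wolfer.
Mixing-agnostic estimation of Markov chains. arXiv:2612.27428, 2026.

\bibitem[Birg\'e(2005)]{birge2005}
L.~Birg\'e. A new lower bound for multiple hypothesis testing.
\emph{IEEE Transactions on Information Theory}, 51, 2005.

\bibitem[Chan et~al.(2021)]{chan2021}
S.~O. Chan, Q.~Ding and S.~H. Li.
Learning and testing irreducible Markov chains via the $k$-cover time.
In \emph{Algorithmic Learning Theory}, 2021.

\bibitem[Donsker and Varadhan(1975)]{donsker1975}
M.~D. Donsker and S.~R.~S. Varadhan.
Asymptotic evaluation of certain Markov process expectations for large time, I.
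\emph{Communications on Pure and Applied Mathematics}, 28, 1975.

\bibitem[Garivier and Leonardi(2011)]{garivier2011}
A.~Garivier and F.~Leonardi. Context tree selection: a unifying view.
\emph{Stochastic Processes and their Applications}, 121, 2011.

\bibitem[Glaz et~al.(2006)]{glaz2006}
J.~Glaz, M.~Kulldorff, V.~Pozdnyakov and J.~M. Steele.
Gambling teams and waiting times for patterns in two-state Markov chains.
\emph{Journal of Applied Probability}, 43, 2006.

\bibitem[Glynn and Ormoneit(2002)]{glynn2002}
P.~W. Glynn and D.~Ormoneit.
Hoeffding's inequality for uniformly ergodic Markov chains.
\emph{Statistics \& Probability Letters}, 56, 2002.

\bibitem[Kairouz et~al.(2015)]{kairouz2015}
P.~Kairouz, S.~Oh and P.~Viswanath.
The composition theorem for differential privacy.
In \emph{International Conference on Machine Learning}, 2015. arXiv:1311.0776.

\bibitem[Li(1980)]{li1980}
S.-Y.~R. Li. A martingale approach to the study of occurrence of sequence
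patterns in repeated experiments. \emph{Annals of Probability}, 8, 1980.

\bibitem[Sk\'orski(2026)]{skorski2026}
M.~Sk\'orski. Learning finite-memory binary sources. arXiv:2610.40845, 2026.

\bibitem[Wolfer and Kontorovich(2021)]{wolfer2021}
G.~Wolfer and A.~Kontorovich.
Statistical estimation of ergodic Markov chain kernel over discrete state space.
\emph{Bernoulli}, 27, 2021.

\end{thebibliography}

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Visits to one window}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
The function $f=1/\theta-h$ takes values in $[1/\kappa,1/\theta]$, and
\[
  Pf=f+\one_w-g\leqslant f\,e^{(\one_w-g)/f}\leqslant f\,e^{\kappa\one_w-\theta g}.
\]
So $f(W_t)\exp\bigl(\theta\sum_{j<t}g(W_j)-\kappa N_w(t)\bigr)$ is a
supermartingale that starts at a value at most $1/\theta$. Stop it at $\tau$ and
use $f\geqslant1/\kappa$. This gives \eqref{eq:drift}, as
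$\kappa/\theta=1+\kappa B$.

For a source in $\Cclass$ take $h=\sum_{t<d}P^t(\cdot,w)$. The sum telescopes,
$Ph-h=P^d(\cdot,w)-\one_w$, and $0\leqslant h\leqslant1/(1-a)=1/b$ by
\eqref{eq:path}.

For \eqref{eq:wait}, take $\kappa=b$, so that $\theta=b/2$, and
$\tau=\min\{\tau_w,T\}$. Then $N_w(\tau)=0$ and
$\Lambda_w(\tau)\geqslant b^d\tau$. Let $T\to\infty$.
\end{proof}

\subsection{Summing over all windows}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
By convexity,
$e^{-\theta\Lambda_w(L)}\leqslant\frac1L\sum_{t<L}\exp\bigl(-sb^{-d}P^d(W_t,w)\bigr)$,
so it suffices to treat a single row $P^d(x,\cdot)$. Write the $i$-th factor in
\eqref{eq:path} as $b(1+e_i)$, where $e_i\geqslant0$. Then
$b^{-d}P^d(x,w)=\prod_i(1+e_i)\geqslant1+\sum_ie_i$.

The number $e_i$ depends on $w$ only through $w_1,\dots,w_i$. Once
$w_1,\dots,w_{i-1}$ are fixed, its two possible values add up to
$1/b-2=2\epsilon/b$. Also $e^{-\alpha}+e^{-\beta}\leqslant1+e^{-\alpha-\beta}$ for
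$\alpha,\beta\geqslant0$. Summing over $w_d$, then over $w_{d-1}$, and so on,
\[
  \sum_w\exp\bigl(-sb^{-d}P^d(x,w)\bigr)
  \leqslant e^{-s}\sum_w\prod_{i=1}^de^{-se_i}
  \leqslant e^{-s}\bigl(1+e^{-2\epsilon s/b}\bigr)^d.
\]
Since $e^{-2\epsilon s/b}\leqslant1/(ed)$, the last factor is at most
$e^{1/e}<\frac32$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Let $v$ be a bit with $q=p(v\mid w)\leqslant\frac12$, and put
$r=q/(1-q)\geqslant b/a$. Given the past and $W_j=w$, the variable
$\xi_j=(\one\{X_{j+1}=v\}-q)/(1-q)$ has mean $0$, variance $r$ and absolute
value at most $1$. Define
\[
  Y_w^\pm(t)=\prod_{j<t:\,W_j=w}\exp\bigl(\tfrac34\gamma\,(\pm\xi_j-\gamma r)\bigr).
\]
We have $e^x\leqslant1+x+\frac23x^2$ for $|x|\leqslant\frac34$. So each factor has
conditional mean at most
\[
  \bigl(1+\tfrac38\gamma^2r\bigr)e^{-\frac34\gamma^2r}
  \leqslant e^{-\frac38\gamma^2r}\leqslant e^{-\kappa},
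\]
which proves (i). If $N_w(n)=0$, both products equal $1$. Otherwise, the two
entries of $\hat p(\cdot\mid w)$ have the same absolute error, so inaccuracy at
$w$ means $|\hat p(v\mid w)-q|>\gamma q$. This says that
$\bigl|\sum_{j<n:\,W_j=w}\xi_j\bigr|>\gamma rN_w(n)$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $u$ be the initial window, and set
\[
  \kappa=\frac3{8\mgam},\qquad
  \frac1\theta=\frac1\kappa+\frac1b,\qquad
  L=\Bigl\lceil\frac{s}{\theta b^d}\Bigr\rceil .
\]
Define $\sigma_1=0$ and $\sigma_{i+1}=\min\{t\geqslant\sigma_i+L:W_t=u\}$. These
times are almost surely finite by \eqref{eq:wait}. Let
$G=\{\sigma_3+L\leqslant n\}$.

\emph{Step 1: three stretches fit.}
We have $3L\leqslant(8\mgam+3/b)sb^{-d}+3$ and $sb^{-d-1}\geqslant4\ln6>3$, so
$n-3L\geqslant4sb^{-d-1}$. The time $\sigma_3-2L$ consists of two waits for $u$.
By \eqref{eq:wait} and the strong Markov property,
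$\Exp\exp\bigl(\frac12b^{d+1}(\sigma_3-2L)\bigr)\leqslant4$. Markov's inequality
and $e^{-s}\leqslant\frac16$ give
\[
  \Prob(G^c)=\Prob\{\sigma_3-2L>n-3L\}\leqslant4e^{-2s}\leqslant\tfrac23e^{-s}.
\]

\emph{Step 2: the stretches multiply.}
Fix $w$, let $Y$ be either of $Y_w^\pm$, and put $Z=Y^{1/3}$. Then $Z$ is a step
product, and a supermartingale by Lemma~\ref{lem:witness}(i) and concavity. Since
$W_{\sigma_i}=u$, optional stopping and the strong Markov property give
\[
  \Exp Z(\sigma_{i+1})\leqslant\Exp Z(\sigma_i+L)=\Exp Z(\sigma_i)\cdot\Exp Z(L).
\]
On $G$ the stopping time $\sigma_3+L$ is at most $n$, and therefore
\[
  \Prob\bigl(\{Y(n)\geqslant1\}\cap G\bigr)\leqslant\Exp[Z(n);G]
  \leqslant\Exp Z(\sigma_3+L)\leqslant\bigl(\Exp Z(L)\bigr)^3 .
\]

\emph{Step 3: one stretch.}
With every process evaluated at time $L$, H\"older's inequality gives
\[
  \bigl(\Exp Y^{1/3}\bigr)^3\leqslant
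  \Exp\bigl[Ye^{\kappa N_w}\bigr]\cdot
  \Exp\bigl[e^{\theta\Lambda_w-\kappa N_w}\bigr]\cdot
  \Exp\bigl[e^{-\theta\Lambda_w}\bigr].
\]
The first factor is at most $1$ by Lemma~\ref{lem:witness}(i). The second is at
most $1+\kappa/b=1+3\gamma^2/(8a)\leqslant\frac74$ by Lemma~\ref{lem:drift}.

\emph{Step 4: summation.}
Use Lemma~\ref{lem:witness}(ii), and add over both signs and all windows. By
Lemma~\ref{lem:sum}, the estimator fails with probability at most
\[
  \Prob(G^c)+\tfrac72\,\Exp\sum_we^{-\theta\Lambda_w(L)}
  \leqslant\bigl(\tfrac23+\tfrac{21}4\bigr)e^{-s}<6e^{-s}\leqslant\delta.\qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the instances of \citet{skorski2026}. Let $P_0$ be the source with
$p(0\mid\cdot)\equiv b$. For $j=1,\dots,d$ let $w^j=0^{j-1}10^{d-j}$, and obtain
$P_j$ from $P_0$ by raising $p(0\mid w^j)$ to $b'=(1+2.2\gamma)b$. As
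$\gamma\leqslant\epsilon/4$, we have $b'\leqslant\frac12$ and $P_j\in\Cclass$.
Write $\Prob_j$ for the law of the $n$ bits under $P_j$ from the start $1^d$,
together with any randomness of the estimator.

\emph{Step 1: some divergence is large.}
Let $S_j$ be the event that the output is accurate for $P_j$. Since
$\gamma<\frac1{11}$, we have $(1-\gamma)b'>(1+\gamma)b$, so $S_0,\dots,S_d$ are
pairwise disjoint. Hence some $j\geqslant1$ has
$\Prob_0(S_j)\leqslant x:=\delta/d$, while $\Prob_j(S_j)\geqslant\frac34$. Fix this
$j$. As $x\leqslant\frac14$, we have $x^2(1-x)\leqslant\frac3{64}$, and data
processing gives
\begin{equation}\label{eq:large}
  \KL(\Prob_j\|\Prob_0)\geqslant\kl\bigl(\tfrac34,x\bigr)
  =\frac14\ln\frac{27}{256\,x^3(1-x)}
  \geqslant\frac14\ln\frac9{4x}\geqslant\frac14\ln\frac{d+1}\delta .
\end{equation}

\emph{Step 2: the changed window stays rare.}
We claim that $\Prob_j\{W_t=w^j\}\leqslant2ab^{d-1}$ for all $t$.

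If $t<d$, the window begins with $1^{d-t}$. It can equal $w^j$ only if $t=d-1$
and all new bits are zeros. These bits are drawn at windows with at least two
ones, so the probability is at most $b^{d-1}\leqslant2ab^{d-1}$.

If $t\geqslant d$, condition on $W_{t-d}=y$. The path from $y$ to $w^j$ has
probability $ab^{d-1}$ under $P_0$. Its $d$ contexts are substrings of $yw^j$, and
each contains the last letter of $y$. If one of them equals $w^j$, its single
$1$ is either the last $1$ of $y$ or the $1$ of $w^j$, and this choice fixes the
position of the substring. So at most two factors in \eqref{eq:path} change, and
the probability grows by a factor of at most $(1+2.2\gamma)^2<2$.

\emph{Step 3: comparison.}
Since $z(1-z)\geqslant ab$ for $z\in[b,\frac12]$,
\[
  \kl(b',b)=\int_b^{b'}\frac{b'-z}{z(1-z)}\,dz
  \leqslant\frac{(b'-b)^2}{2ab}=\frac{2.42\,\gamma^2b}a .
\]
The two sources differ only at $w^j$, so the chain rule and Step~2 give
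\[
  \KL(\Prob_j\|\Prob_0)=\sum_{t<n}\Prob_j\{W_t=w^j\}\,\kl(b',b)
  \leqslant5\,n\gamma^2b^d .
\]
Together with \eqref{eq:large}, this is the lower bound. The minimax rate follows
from Theorem~\ref{thm:upper}, because $\mgam+1/b\leqslant2/(b\gamma^2)$ and
$s\asymp_\epsilon\ln\frac{d+1}\delta$.
\end{proof}

\section{Additional results}\label{app:extra}

\subsection{The estimate for a single window}

Nothing above depends on this appendix. Let $\pi$ be the stationary law, which is
unique because $P^d>0$. The constants of \citet{skorski2026} are
\[
  c_d=1-\dTV\bigl(\Bern(a)^{\otimes d},\Bern(b)^{\otimes d}\bigr),\qquad
  B_d=\frac{1-a^d}{b}+\frac{d\,(a^d-b^d)}{c_d},\qquad
  C(\epsilon)=\sup_dB_d .
\]
The first term of $B_d$ shows that $C(\epsilon)\geqslant1/b$, so
Theorem~\ref{thm:upper} implies his sufficient sample size. He also bounds the
failure probability at $w$ by $4\exp\bigl(-n\pi(w)/(8\mgam+8B_d)\bigr)$. The next
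statement contains that bound.

\begin{proposition}\label{prop:single}
Let $0\leqslant\epsilon<\frac12$. For every source in $\Cclass$, every start and
every $n\geqslant1$, the empirical estimator is inaccurate at $w$ with probability
at most
\[
  3\exp\Bigl(-\frac{n\,\pi(w)}{6\mgam+4B_d}\Bigr).
\]
Moreover, $C(\epsilon)<\infty$ for $\epsilon<\frac3{10}$.
\end{proposition}

\begin{proof}
\emph{Contraction.}
We first show that $\dTV\bigl(P^d(x,\cdot),P^d(y,\cdot)\bigr)\leqslant1-c_d$. For
$\epsilon=0$ the rows coincide, so assume $\epsilon>0$. Convert $d$ input coins
into $d$ output bits, one at a time, as follows. Given the output so far, let
$p,p'\in[b,a]$ be the probabilities of a next $1$ from the starts $x$ and $y$.
Output $1$ with probability
\[
  \frac{ap-bp'}{a-b}\ \text{ if the coin shows }1,\qquad
  \frac{ap'-bp}{a-b}\ \text{ if it shows }0 .
\]
Both numbers lie in $[0,1]$, as $a^2-b^2=a-b$. A $\Bern(a)$ coin yields $1$ with
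probability $p$, and a $\Bern(b)$ coin with probability $p'$. Thus one randomized
map sends the two product laws to the two rows, and data processing proves the
claim.

\emph{Poisson's equation.}
Write $\osc f=\max f-\min f$. The claim gives
$\osc(P^df)\leqslant(1-c_d)\osc f$. By \eqref{eq:path}, $\osc P^t(\cdot,w)$ is at
most $a^t$ for $t<d$, and at most $a^d-b^d$ for $d\leqslant t<2d$. Summing over
blocks of length $d$, we get $\sum_{t\geqslant0}\osc P^t(\cdot,w)\leqslant B_d$.
Since $\pi(w)$ is an average of the values of $P^t(\cdot,w)$, the series
\[
  h=\sum_{t\geqslant0}\bigl(P^t(\cdot,w)-\pi(w)\bigr)
\]
converges. It satisfies $\osc h\leqslant B_d$ and $Ph-h=\pi(w)-\one_w$.

\emph{The error bound.}
Apply Lemma~\ref{lem:drift} to $h-\min h$ and $g\equiv\pi(w)$, with the parameter
$\kappa'$ given by $1/\kappa'=\frac83\mgam+B_d$. Then $1+\kappa'B_d\leqslant2$ and
$1/\theta=\frac83\mgam+2B_d$. As $\kappa'\leqslant3/(8\mgam)$,
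Lemma~\ref{lem:witness}(i) and Cauchy--Schwarz give, for $Y=Y_w^\pm(n)$,
\[
  \Prob\{Y\geqslant1\}\leqslant\Exp Y^{1/2}
  \leqslant\Bigl(\Exp\bigl[Ye^{\kappa'N_w(n)}\bigr]\,\Exp e^{-\kappa'N_w(n)}\Bigr)^{1/2}
  \leqslant\sqrt2\,e^{-\theta n\pi(w)/2}.
\]
Add the two signs and use Lemma~\ref{lem:witness}(ii).

\emph{Uniformity in $d$.}
Keep only a central term of $c_d=\sum_k\binom dk\min\{a^kb^{d-k},b^ka^{d-k}\}$.
This gives $c_d\geqslant\frac{2^d}{d+1}(ab)^{d/2}\sqrt{b/a}$, and hence
\[
  B_d\leqslant\frac1b+d(d+1)\sqrt{\frac ab}\,\Bigl(\frac a{4b}\Bigr)^{d/2}.
\]
The right side is bounded in $d$ when $a<4b$, that is, when $\epsilon<\frac3{10}$.
\end{proof}

\end{document}
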